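\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cE{\mathcal E}\def\cK{\mathcal K}\def\cR{\mathcal R}
\def\bz{\mathbf z}\def\bm{\mathbf m}\def\be{\mathbf e}\def\bn{\mathbf n}
\def\one{\mathbf 1}\def\mo{\mathsf p}\def\eps{\varepsilon}
\def\SL{\mathrm{SL}}\def\osc{\operatorname{osc}}\def\vol{\operatorname{vol}}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}
\title{The optimal exponent in the limit distribution of the Frobenius numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

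\begin{abstract}
Marklof proved that the normalized Frobenius number of a random primitive vector in a dilated domain $T\cD\subset\R^d$ has a limit distribution. Li showed that for domains with piecewise smooth boundary the error is $O(T^{-\kappa})$ for some $\kappa>0$. We determine the supremum of the admissible exponents in every dimension. It is $3/4$ for $d=3$ and $2/(d-1)$ for $d\ge4$.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $d\ge3$, and let $\widehat\Z^d_{\ge2}$ be the set of primitive integer vectors with all coordinates at least $2$. The Frobenius number $F(a)$ of $a\in\widehat\Z^d_{\ge2}$ is the largest integer outside the semigroup generated by $a_1,\dots,a_d$. Put
$$f(a)=F(a)+a_1+\dots+a_d,\qquad g=g(a)=(a_1\cdots a_d)^{1/(d-1)}.$$
Let $\bar\mu_0$ be the invariant probability measure on the space of unimodular lattices in $\R^{d-1}$. Let $Q_0(L)$ be the covering radius of the standard simplex with respect to $L$, and $E_R=\{L:Q_0(L)\le R\}$. For $\cD\subset(0,1)^d$ set
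$$\cE(T,\cD,R)=\frac1{T^d}\#\{a\in T\cD\cap\widehat\Z^d_{\ge2}:f(a)\le R\,g(a)\}-\frac{\vol(\cD)}{\zeta(d)}\bar\mu_0(E_R).$$
Marklof \cite{M}, extending work of Bourgain and Sinai \cite{BS} for $d=3$, proved that $\cE(T,\cD,R)\to0$ when $\partial\cD$ is a null set, and that $\bar\mu_0(E_R)$ is continuous in $R$. Li \cite{Li} made the convergence effective.

\begin{Thm}[\cite{Li}]\label{Li}
There is $\kappa=\kappa(d)>0$ such that $\cE(T,\cD,R)\ll_{\cD,R}T^{-\kappa}$ for every $R>0$ and every domain $\cD\subset(0,1)^d$ with thin boundary.
\end{Thm}

Here we take \emph{thin boundary} to mean that $\partial\cD$ is covered by finitely many images of $C^\infty$ maps $[0,1]^{d-1}\to\R^d$. This is Li's condition with the smooth pieces taken compact. The closure of $\cD$ may meet the coordinate hyperplanes.

Li's exponent comes from mixing and is not computed. Several related rates are known. For $d=3$, Ustinov \cite{U} obtained the limit density and a power saving while averaging over only two coordinates. For smooth test functions and a fixed denominator $T$, the rates of \cite{LM,EHL} are at best $T^{-1/2+\eps}$, and a sharp cutoff costs more. Horesh and Karasik \cite{HK} count primitive lattices in sets with sharp boundary, with an exponent at most $1/8$. Closest to our method is the work of Schmidt \cite{S1,S2}, who counts sublattices of given shape through their bases and applies this to Frobenius numbers. A reduced basis of $a^\perp\cap\Z^d$ typically has entries of size $T^{1/(d-1)}$, so estimating the error by the area of the boundary leads to the exponent $1/(d-1)$. We know of no larger exponent for this problem in the literature.

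The purpose of this paper is to find the true exponent. Let
$$\kappa_3=\frac34,\qquad \kappa_d=\frac2{d-1}\quad(d\ge4).$$

\begin{Thm}\label{main}
Let $d\ge3$ and let $\cD\subset(0,1)^d$ have thin boundary. For all $R_0,\eps>0$ and $T\ge1$,
$$\sup_{0<R\le R_0}|\cE(T,\cD,R)|\ll_{\cD,R_0,\eps}T^{-\kappa_d+\eps}.$$
\end{Thm}

\begin{Thm}\label{sharp}
For every $d\ge3$ there are a ball $\cD\subset(0,1)^d$ and a number $R$ such that
$$\limsup_{T\to\infty}T^{\kappa_d}|\cE(T,\cD,R)|>0.$$
For $d=3$ one can take $R=2$.
\end{Thm}

Thus Theorem \ref{Li} holds for every $\kappa<\kappa_d$ and for no $\kappa>\kappa_d$. The obstruction is a secondary term, created by the lattices that have a vector parallel to a facet of the simplex. We do not decide whether the factor $T^\eps$ can be removed, or whether a larger exponent is possible for $d=3$ and fixed $R\ne2$.

We briefly describe the method. If all vectors of a basis of $a^\perp\cap\Z^d$ but one are fixed, then $a$ moves in a plane. When the free vector is chosen to suit a given face of $\partial E_R$, that face depends on only three linear coordinates. We apply smoothing and Poisson summation in the free vector, in the manner of Hlawka \cite{Hl}, and average the frequencies over the fixed vectors. The other vectors are then made continuous one at a time, as in Lindeberg's replacement method.

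\head{Organization of the paper} Section 2 turns the problem into a count of integer matrices. Section 3 approximates the counting region by smooth functions. Theorem \ref{main} is proved in Section 4 and Theorem \ref{sharp} in Section 5.

\head{Notation} We put $n=d-1$ and $\vartheta=\min(2,d/2)$, so that $\kappa_d=\vartheta/n$. Implied constants may depend on $d,R_0,\eps$ and on the given domain or test functions. We write $U\lesssim V$ for $U\ll T^{C\eps}V$ with $C=C(d)$, and $\la k=1+|k|$. \emph{Smooth} means $C^J$, with $J$ large in terms of $d$ and $\eps$. A function $h$ is \emph{smooth at scale $s$} if $s^{|\alpha|}\partial^\alpha h\ll1$. A quantity is \emph{negligible} if, by the choice of $J$, it is smaller than any required power of $1/T$. By $\mo_s$ we denote the dilate, to radius $\asymp s$, of a fixed smooth even probability density with small support. Inequalities between vectors are coordinatewise.

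\section{\bf Covering Radius and Integer Matrices}

For a real $d\times n$ matrix $X$ with rows $r_1,\dots,r_d$, define $a=a(X)\in\R^d$ by $a\cdot u=\det(X|u)$. We consider only matrices with $a(X)>0$. Let $\cA=\{A:a(A)=(1,\dots,1)\}$. The rows $\rho_1,\dots,\rho_d$ of $A\in\cA$ add up to zero, and deleting $\rho_d$ identifies $\cA$ with $\SL_n(\R)$. Put
$$A=A(X)=g(a)^{-1}\operatorname{diag}(a)X\in\cA.$$
This matrix is unchanged when rows of $X$ are multiplied by positive numbers. The map $X\mapsto(a,A)$ is a diffeomorphism onto $\R_{>0}^d\times\cA$. By invariance under row scalings and under $\SL_n(\R)$, the measure $dX$ is a constant multiple of $da\,dA$, where $dA$ is Haar measure. Define
\begin{equation}\label{Q}
Q(A)=\max\{m_1+\dots+m_d:\ \bm\in\R^d,\ \text{no }z\in\Z^n\text{ has }Az<\bm\}.
\end{equation}
This is the size of the largest lattice-free simplex, so $Q(A)=Q_0(A\Z^n)$. Comparing volumes gives $Q\ge1$, and we may assume $1\le R\le R_0$.

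If $a$ is primitive, the integer matrices $M$ with $a(M)=a$ are the oriented bases of $a^\perp\cap\Z^d$, and they form one $\SL_n(\Z)$-orbit. For $\bm\in\Z^d$, the number $a\cdot\bm$ is a positive integer combination of the $a_i$ exactly when $Mz<\bm$ for some $z\in\Z^n$. This gives the formula of Kannan \cite{K} (see also \cite{AG,SS}):
$$f(a)=g(a)\,Q(A(M)).$$

For $\bz=(z_1,\dots,z_d)\in(\Z^n)^d$ put $\ell_\bz(A)=\sum_i\rho_i\cdot z_i$. This form is unchanged if all the $z_i$ are translated by the same vector. Call $\bz$ \emph{extremal} for $A$ if the numbers $m_i=\rho_i\cdot z_i$ attain the maximum in \eqref{Q} and $\rho_k\cdot z_i<m_k$ whenever $k\ne i$.

\begin{Lem}\label{maxmin}
On a compact subset of $\cA$, every $A$ has an extremal tuple in a fixed finite set, and $Q$ is a finite maximum of finite minima of forms $\ell_\bz$. Hence $\one[Q\le R]$ is a fixed integer linear combination of products of functions $\one[\ell_\bz\le R]$.
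\end{Lem}
\begin{proof}
After translation by a lattice vector, a maximizing $\bm$ is bounded. As no $m_i$ can be increased, it comes from an extremal tuple, whose entries lie in a fixed finite set $Z_0$. Choose a finite $Z\supset Z_0$ containing every $z$ with $\rho_i\cdot z<\max_{z'\in Z_0}\rho_i\cdot z'$ for all $i$, for any $A$ in the compact set. Consider colourings $c:Z\to\{1,\dots,d\}$ in which every colour occurs on $Z_0$, and let $m_i^c=\min_{c(z)=i}\rho_i\cdot z$. No $z\in\Z^n$ has $Az<\bm^c$, so $\sum m_i^c\le Q(A)$. Equality holds if we give an extremal $z_i$ the colour $i$, and any other $z$ a colour $i$ with $\rho_i\cdot z\ge m_i$. Thus $Q=\max_c\min\{\ell_\bz:c(z_i)=i\text{ for all }i\}$.
\end{proof}

From now on \emph{semialgebraic} means semialgebraic of complexity $O(1)$. A function is \emph{tame} if it is an integral, against a signed measure of mass $O(1)$, of semialgebraic functions bounded by $1$. Tameness is preserved by products, by convolution with $s^{|\alpha|}\partial^\alpha\mo_s$, and by composition with semialgebraic maps. A tame function $h$ has variation $O(1)$ on every line. If it has bounded support, then
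\begin{equation}\label{osc}
\int\osc_{B(y,s)}h\ dy\ll s\qquad(0<s\ll1).
\end{equation}
Indeed, the $s$-neighbourhood of a bounded semialgebraic set of positive codimension has volume $O(s)$ \cite{W}, and we apply this to the boundaries of superlevel sets.

The set $E_{R_0}$ is compact \cite[Section 2]{Li}. We can therefore fix a smooth, compactly supported, semialgebraic $\omega\ge0$ on $\cA$ with
$$\sum_{\gamma\in\SL_n(\Z)}\omega(A\gamma)=1\qquad\text{whenever }Q(A)\le R_0.$$
In Sections 3 and 4 we study
\begin{equation}\label{G}
G(X)=\chi(a)\,\omega(A)\prod_j\one[\ell_j(A)\le R],
\end{equation}
where $\chi$ is the indicator function of a semialgebraic subset of $[1,2]^d$ and the $\ell_j$ are among the forms of Lemma \ref{maxmin}.

\section{\bf Level Sets of the Covering Radius and Smooth Approximation}

\head{Local Coordinates} If $z_1,\dots,z_d$ lie in an affine hyperplane, put $\varrho_\bz=1$. Otherwise let $\varrho_\bz(A)$ be the maximum of $|\rho_i\cdot(z_k-z_l)|$ over distinct $i,k,l$. It vanishes exactly when the $\rho_i$ are a common multiple of the linear parts of the barycentric coordinates of the simplex $\bz$. These matrices form a line, which meets $\cA$ transversally in at most two points. At these points $\sum z_i\rho_i$ is a scalar matrix, so $\ell_\bz$ is critical on $\cA$. Hence, on compact sets, $\varrho_\bz$ is comparable to the distance to these points (capped at $1$), and $|\nabla\ell_\bz|\ll\varrho_\bz$.

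Let $\cC$ be the finite set of all such points for the forms in \eqref{G}. A \emph{good ball} $\cB\subset\cA$ has its centre $A_0$ in the support of $\omega$ and radius $\varrho=c_0\min(1,\operatorname{dist}(A_0,\cC))$, with $c_0$ small. We allow ourselves to enlarge $\cB$ by bounded factors. Suppose that $\ell=\ell_\bz$ takes the value $R$ on $\cB$, and put
$$\varrho_*=\varrho_\bz(A_0)\gg\varrho,\qquad x=(\ell-R)/\varrho_*.$$
Write $X=(X'|v)$, and let $r_i'$, $\rho_i'$ be the rows with the last entry removed. We translate $\bz$, renumber the rows, and change basis by an element of a fixed finite subset of $\SL_n(\Z)$. None of this affects the counting problem. We can so arrange that $z_1=(z_1',c)$, that $z_i=(z_i',0)$ for $i\ge2$, and that
$$\text{either\quad (I)\ \ $c=0$ and $\varrho_*=1$,\qquad or\quad (II)\ \ $c\ne0$ and $|\rho_1'|\asymp\varrho_*$ on $\cB$.}$$
With $m_i=r_i'\cdot z_i'$, which depends only on $X'$, we have
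\begin{equation}\label{face}
g\,\ell=c\,a_1v_1+\bm\cdot a.
\end{equation}
In case (I), the flow $v\mapsto tv$ multiplies $\ell$ by $t^{-1/n}$. In case (II), let $\bn$ be the direction of $\rho_1'$ at $A_0$. The flow $v\mapsto v+tX'\bn$ adds $tc\,\rho_1'\cdot\bn$ to $\ell$. In both cases $x$ has derivative $\asymp1$ along this \emph{transversal flow}. So we can complete $x$ to a semialgebraic bi-Lipschitz chart $(x,y)$ on $\cB$. The derivatives of order $i\ge1$ of the chart and of its inverse are $O(\varrho^{1-i})$.

For fixed $X'$ we write
\begin{equation}\label{coord}
v=v_0(a)+X'\theta,\qquad a\in\Pi=(X')^\perp,\quad\theta\in\R^{n-1},
\end{equation}
where $\Pi$ is a plane and $v_0:\Pi\to\Pi$ is linear. On compact sets of matrices with $a>0$ these coordinates have bounded distortion.

\head{Curvature} In case (II), the level set $\ell=R'$ is the cylinder
\begin{equation}\label{graph}
v_1=\varphi(a),\qquad\varphi(a)=\frac{R'g(a)-\bm\cdot a}{c\,a_1}.
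\end{equation}
The two terms of $\varphi$ are homogeneous of degrees $1/n$ and $0$. Hence \emph{the first and second radial derivatives of $\varphi$ have size $\asymp1$}.

Let $X''$ be $X'$ without its first row. Let $p=(0,p_2,\dots,p_d)\in\Pi$ be the vector of signed maximal minors of $X''$. Since $X'$ has full rank and $r_1'$ is a bounded combination of the other rows, $|p|\asymp1$. Put $t_i=p_i/a_i$, $\lambda=\bm\cdot p/(g\ell)$, and
$$\cK(X)=\frac{2(n-1)}{n^3}\sum_{i<j}t_it_j-\frac{2(n-1)}{n^2}\lambda\sum_it_i+\lambda^2.$$
Scaling the first row by $s$ multiplies $\cK$ by $s^{-2}$, and scaling another row does not change it. Thus $\cK(X)\asymp\cK(A(X))$.

\begin{Lem}\label{curv}
In case (II), the Hessian of $\varphi|_\Pi$ satisfies $|\det\varphi''|\asymp|\cK|$. For $\tau\ge T^{-C}$, the set of $A\in\cB$ with $|x|\le1/\Lambda$ and $|\cK(A)|\le\tau$ has measure $\lesssim\tau/\Lambda$.
\end{Lem}
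\begin{proof}
Let $\bar t=\frac1n\sum t_i$. In the basis $a,p$ of $\Pi$ the Hessian is
$$\frac{g\ell}{ca_1}\begin{pmatrix}-\frac{n-1}{n^2}&\lambda-\frac{n-1}n\bar t\\[2pt] \lambda-\frac{n-1}n\bar t&\bar t^{\,2}-\frac1n\sum t_i^2\end{pmatrix},$$
and the matrix displayed has determinant $-\cK$.

The pair $(X'',a)$ determines $r_1'$, so $(X'',a,\theta)$ are coordinates on the space of matrices. The function $x$ is affine in $\theta$ with slope $\asymp1$, and $\cK$ depends only on $X''$, $a$ and $\ell$. It therefore suffices to show, for fixed $\ell$, that the set of $(X'',a)$ with $|\cK|\le\tau$ has measure $\lesssim\tau$. Use $g$ as a variable in place of $a_1$. For fixed $X''$ and $g$, the function $\cK$ is affine in each of $1/a_2,\dots,1/a_d$, and the coefficient of $1/(a_ia_j)$ is $\asymp p_ip_j$. Choose $i$ with $|p_i|\asymp1$ and any other $j\ge2$. Then the measure in $(a_i,a_j)$ is $\lesssim\min(1,\tau/|p_j|)$. Finally $p_j$ is a determinant, so the set $|p_j|\le s$ has measure $\ll s\log^C(2/s)$. Integrating over $X''$ finishes the proof.
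\end{proof}

\head{Atoms} Fix $\delta$ with $T^{-C}\le\delta\le1$. To a parameter $\Lambda$ we attach
$$\sigma=\delta\Lambda,\qquad H=\min(\Lambda,1/\sigma),\qquad\Xi=\max(\Lambda,1/\sigma).$$
Thus $H\Xi=\Lambda/\sigma=1/\delta$ and $H\le\delta^{-1/2}$.

\begin{Def}
An \emph{atom} is a function $\Phi(X)=\beta(a)b(A)$, where $\beta$ is supported in $[\frac12,3]^d$, the functions $\sigma^{|\alpha|}\partial^\alpha\beta$ are tame, and $b$ is of one of two kinds.
\begin{itemize}
\item \emph{Ball atom:} $1\ll\Lambda\ll\delta^{-1/2}$, the support of $b$ is a bounded set of diameter $O(1/\Lambda)$, and the functions $\Lambda^{-|\alpha|}\partial^\alpha b$ are tame.
\item \emph{Layer atom:} $b$ is supported in the part $|x|\ll1/\Lambda$ of a good ball with a chart as above, $1/\varrho\ll\Lambda\ll\varrho/\delta$, and the functions $\Lambda^{-i}H^{-|\alpha|}\partial_x^i\partial_y^\alpha b$ are tame. In case (II) we also require that either $\Lambda\ll\delta^{-1/2}$, or $|\cK|\gg\sigma$ on the support of $b$.
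\end{itemize}
\end{Def}

\begin{Prop}\label{approx}
There are sums $\Phi_0,\Phi_1$ of $\lesssim1$ atoms such that $|G-\Phi_0|\le\Phi_1$ and $\int\Phi_1\lesssim\delta$.
\end{Prop}
\begin{proof}
If $\delta\gg1$, take $\Phi_0=0$ and majorize $G$ by ball atoms. So let $\delta$ be small.

\textbf{Step (i)} Localization. Write $\omega$ as a sum of $\lesssim1$ nonnegative semialgebraic functions $\omega_\cB$ and a remainder. Each $\omega_\cB$ is supported in a good ball of radius $\varrho\gg\sqrt\delta$ and is smooth at scale $\varrho$. The remainder is supported within $O(\sqrt\delta)$ of $\cC$, and its contribution is majorized by ball atoms of integral $O(\delta)$.

We have $|\chi-\chi*\mo_\sigma|\le\beta^+$, where $\beta^+$ is the convolution of $\mo_\sigma$ with the indicator function of an $O(\sigma)$-neighbourhood of the discontinuities of $\chi$. Moreover $\int\beta^+\ll\sigma$. Hence, whenever $b\ge0$ is admissible in an atom, $\chi b$ may be replaced by the atom $(\chi*\mo_\sigma)b$. The error is majorized by the atom $\beta^+b$, of integral $\ll\sigma/\Lambda=\delta$.

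\textbf{Step (ii)} Layers. Fix $\cB$. The factors of \eqref{G} for which $\ell_j$ omits the value $R$ on $\cB$ are constant there. The others have coordinates $x_j$. Let $\Theta$ be smooth, semialgebraic and non-increasing, with $\Theta=1$ on $(-\infty,-2]$ and $\Theta=0$ on $[-1,\infty)$. Put $b_\Lambda=\omega_\cB\prod_j\Theta(\Lambda x_j)$, with $\Lambda$ running dyadically from $1/\varrho$ to about $1/\delta$.

The first of these functions is admissible in a ball atom. By telescoping, $b_{2\Lambda}-b_\Lambda$ is a sum over $j$ of semialgebraic terms $b\ge0$, smooth at scale $1/\Lambda$ and supported in $|x_j|\le2/\Lambda$. For the last $\Lambda$, the difference between $\omega_\cB\prod\one[x_j\le0]$ and $b_\Lambda$ is bounded by the final terms $\omega_\cB\one[|x_j|\le2/\Lambda]$. The terms with $\Lambda\le\delta^{-1/2}$ are already admissible in layer atoms.

\textbf{Step (iii)} Thin layers. Let $b$ be a term with $\Lambda>\delta^{-1/2}$, and write $x=x_j$. In case (I) put $\tau=1$. In case (II) split $b$ by smooth semialgebraic cutoffs into pieces with $|\cK|\asymp\tau$, for dyadic $\tau>\sqrt\delta$, and one piece with $|\cK|\ll\tau=\sqrt\delta$. Let $\varsigma=c_1\min(\varrho,\tau)$, with $c_1$ small.

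Suppose first that $\sigma>\varsigma$. This includes the final terms and the piece $\tau=\sqrt\delta$. Majorize $\chi b$ by the product of a fixed bump in $a$, the function $\omega_\cB$, the cutoff in $\cK$, and a bump in $\Lambda'x$, where $\Lambda'=\varsigma/\delta<\Lambda$. Since $\varsigma\gg\sqrt\delta$, this is a layer atom with parameter $\Lambda'$. By Lemma \ref{curv} its integral is $\lesssim\min(\varrho,\tau)/\Lambda'\ll\delta$.

Suppose next that $\sigma\le\varsigma$. Replace $b$ by its convolution with $\mo_\sigma$ in the variable $y$, which is admissible in a layer atom. The error is at most a bump in $\Lambda x$ times $O_\sigma*\mo_\sigma$, where
$$O_\sigma(y)=\sup_x\,\osc_{B(y,2\sigma)}b(x,\cdot).$$
The function $O_\sigma$ is semialgebraic, so this majorant is also admissible. The bound $|\cK|\gg\tau\gg\sigma$ persists on both supports because $c_1$ is small. Finally $O_\sigma(y)\le\int\osc_{B(y,2\sigma)}\partial_xb(x,\cdot)\,dx$. Applying \eqref{osc} to $\Lambda^{-1}\partial_xb$ gives $\int O_\sigma\ll\sigma$, so the majorant has integral $\ll\sigma/\Lambda=\delta$.
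\end{proof}

\section{\bf Poisson Summation and Effective Equidistribution}

In this section $v$ is the $j$-th column of $X$, and $X'$ is the matrix of the other columns. We use the coordinates \eqref{coord}, and a hat denotes the Fourier transform in $v$. For $k\in\R^d$ write
$$k\cdot v=\xi\cdot a+\eta\cdot\theta,\qquad\eta=(X')^tk.$$
When $j=n$ and we are in case (II), $\eta'$ and $\theta'$ denote the components of $\eta$ and $\theta$ orthogonal to $r_1'$. We shall meet two estimates:
\begin{align}
|\widehat\Phi(k)|&\lesssim\frac1{\la k\la\eta},&&\text{negligible unless }|k|\lesssim\Xi,\ |\eta|\lesssim H;\label{B}\\
|\widehat\Phi(k)|&\lesssim\frac1{\Lambda\sigma\la k\la{\eta'}},&&\text{negligible unless }|k|\lesssim\Lambda,\ |\eta'|\lesssim H.\label{C}
\end{align}
All our functions are smooth at scale $1/\Xi$. Their transforms are therefore $O((|k|/\Xi)^{-J})$, and the negligible terms can be summed over $k$.

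\begin{Lem}\label{fourier}
Let $\Phi$ be an atom.
\begin{itemize}
\item[(i)] For $j=n$ and each $k$, either \eqref{B} holds, or $\Phi$ is a layer atom in case (II), $k\notin\R\be_1$, and \eqref{C} holds.
\item[(ii)] There is a function $\widetilde\Phi$, supported in a fixed compact set of matrices with $a>0$, which has the same integral as $\Phi$ over the last column and satisfies \eqref{B} for every $j<n$.
\end{itemize}
\end{Lem}
\begin{proof}
Since $H\le\Lambda$, the bound in \eqref{B} follows from $|\widehat\Phi(k)|\ll1/(\Lambda\la k)$ and $|\eta|\lesssim H$.

\textbf{Step (i)} Ball atoms. These are smooth at scale $1/\Lambda\asymp1/H$ in $\theta$. For fixed $a$, the support has measure $\ll\Lambda^{1-n}$ in $\theta$. Its measure in $v$ is $\ll\Lambda^{-n}$, because $A$ is an immersion along each of the $n$-dimensional orbits $v\mapsto tv+X'\theta$. As $\beta$ has bounded variation on lines,
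$$\int(|\Phi|+|\nabla_v\Phi|)\,dv\ll\Lambda^{1-n}\ll1/\Lambda.$$
So \eqref{B} holds for every $j$, and we take $\widetilde\Phi=\Phi$.

\textbf{Step (ii)} Layer atoms, $j<n$. Let $\widetilde\Phi$ be the average of $\Phi$ along the transversal flow against a fixed smooth semialgebraic density. In case (I) we include the Jacobian $t^d$. This preserves the integral over the last column. Changing the variable of integration from $t$ to $x$ writes $\widetilde\Phi$ as an integral of tame functions over $|x|\ll1/\Lambda$. Thus $\Lambda\widetilde\Phi$ is tame, and its transform is $O(1/\la k)$.

If $\sigma\ge1/\Lambda$, the same formula shows that $\widetilde\Phi$ is smooth at scale $\sigma=1/H$ in all directions. If $\sigma<1/\Lambda$, the original formula shows that it is smooth at scale $1/\Lambda=1/H$ in the directions that preserve $a$. This proves \eqref{B}.

\textbf{Step (iii)} Layer atoms, $j=n$, case (I). By \eqref{face}, $x$ depends only on $a$, and its radial derivative is $\asymp1$. So the support has area $\ll1/\Lambda$ in $\Pi$, and $\Phi$ is smooth at scale $1/H$ in $\theta$. Bounded variation in $\theta$ gives $|\widehat\Phi|\ll1/(\Lambda\la\eta)$, which suffices when $|k|\ll\la\eta$.

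Otherwise $|\xi|\asymp|k|$, and we also integrate by parts once in $a$. The term $(\partial_a\beta)b$ contributes $O(1/(|k|\la\eta))$, since $\beta$ has bounded variation in $a$ and $b$ has bounded variation in $\theta$. The term $\beta\,\partial_ab$ is $\Lambda$ times a tame function supported in the layer, and contributes the same.

\textbf{Step (iv)} Layer atoms, $j=n$, case (II). Smoothness in $\theta$ lets us assume $|\eta|\lesssim\Lambda$. Use the coordinates $(x,a,\theta')$. Their Jacobian is a smooth function of $a$ of size $\asymp1$. Fix $x$, which ranges over an interval of length $O(1/\Lambda)$. The amplitude is tame, and it is smooth at scale $\sigma$ in $a$ and at scale $1/H$ in $\theta'$. So we may assume $|\eta'|\lesssim H$. By \eqref{graph} the phase is $\psi(a)+\eta'\cdot\theta'$, where
$$\psi=h\varphi+(\text{linear}),\qquad h=\frac{\eta\cdot r_1'}{|r_1'|^2}\ll\frac{|k|}\sigma.$$

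Integration over $\theta'$ leaves $1/\la{\eta'}$ times a function of $a$ that is smooth at scale $\sigma$. Cut $\Pi$ smoothly into squares whose side is a small multiple of $s=\min(\sigma,|h|^{-1/2})$. On each square $\psi$ is linear up to a function smooth at scale $s$. Integrating by parts we get, up to a negligible term,
\begin{equation}\label{area}
|\widehat\Phi(k)|\ll\frac1{\Lambda\la{\eta'}}\sup_x\,\operatorname{area}\{a\text{ in a square meeting the support}:\ |\nabla\psi(a)|\lesssim1/s\}.
\end{equation}

Suppose that $|k|\ge C|\eta|$ with $C$ large. On the support, $\theta$ is a function of $a$ with bounded gradient, so $\psi$ has derivative $\gg|k|$ in the direction of $\xi$. If instead $k\in\R\be_1$, then $\psi=k_1\varphi$ has radial derivative $\gg|k|$. In both situations the first derivative test, with a tame amplitude and a semialgebraic phase, gives $|\widehat\Phi|\ll1/(\Lambda\la k)$. By \eqref{area} the transform is negligible unless $|k|\lesssim1/s$, which forces $|k|\lesssim1/\sigma$. Then $|\eta|\lesssim H$, and \eqref{B} holds.

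In the remaining situation $k\notin\R\be_1$ and $|k|\ll|\eta|\lesssim\Lambda$. If $|k|\lesssim1/\sigma$, then \eqref{C} follows from \eqref{area} trivially. This covers the case $|\eta'|\ge|\eta|/2$ and the case $\Lambda\ll\delta^{-1/2}$. We may therefore assume that $|h|\gg|k|$ and that $|\det\varphi''|\gg\sigma$ on the squares. We claim that the area in \eqref{area} is $\lesssim1/(\sigma|h|)$, which gives \eqref{C}. If $s=\sigma$, this holds because the second radial derivative of $\psi$ has size $\asymp|h|$. If $s=|h|^{-1/2}$, the semialgebraic map $\nabla\psi$ has Jacobian $\gg\sigma h^2$ and bounded multiplicity, and it sends our set into a disc of area $\lesssim|h|$.
\end{proof}

\head{Averaging the Frequencies} Let $B_1,\dots,B_d\in[1,T]$, and put
$$P=B_1\cdots B_d,\qquad N_i=P^{1/n}/B_i,\qquad D=\operatorname{diag}(N_i),\qquad N=\min_iN_i.$$
Then $(\det D)^n=P$ and $a_i(D^{-1}M)=a_i(M)/B_i$. Assume $N\ge1$. Let $\E$ denote the average over $X'$ with bounded entries, the columns being independent and uniformly distributed. The first $j-1$ columns are $D^{-1}u_1,\dots,D^{-1}u_{j-1}$ with $u_i\in\Z^d$, and the remaining ones are continuous. For an integer $q_1\ge1$ let
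$$\mathcal F_{q_1}=\{k\in q_1^{-1}D\Z^d\setminus\{0\}:\ \eta_1,\dots,\eta_{j-1}\in\Z\}.$$

\begin{Lem}\label{count}
Let $K,K'\ge1$ and $q_1K\lesssim N^2$. Then
\begin{itemize}
\item[(i)] $q_1^{-(d-j+1)}\,\E\,\#\{k\in\mathcal F_{q_1}:|k|\le K,\ |\eta|\le K'\}\lesssim K^2K'^{\,n-1}N^{-d}$;
\item[(ii)] for $j=n$, $\ q_1^{-2}\,\E\,\one[r_1'\neq0]\,\#\{k\in\mathcal F_{q_1}\setminus\R\be_1:|k|\le K,\ |\eta'|\le K'\}\lesssim K^3K'^{\,n-2}N^{-d}$.
\end{itemize}
\end{Lem}
\begin{proof}
Write $k=hD\nu/q_1$ with $h\ge1$ and $\nu\in\Z^d$ primitive, and put $Z=|D\nu|$. Then $N\le Z\le q_1K/h$. For any integer $t$, a discrete column $u$ satisfies $u\cdot\nu=t$ with probability $\lesssim1/Z$. To see this, choose $i$ with $N_i|\nu_i|\gg Z$. The other entries of $u$ determine $u_i$, and they must satisfy a primitive congruence modulo $|\nu_i|$. Since $|\nu_i|\lesssim N$, the congruence has probability $\lesssim1/|\nu_i|$.

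In (i), each discrete column thus meets its conditions with probability $\lesssim K'/Z$, and each continuous column with probability $\ll K'/|k|\le q_1K'/Z$. There are $O((Z/N)^d)$ vectors $\nu$ in a dyadic range of $Z$. The expected number is therefore
$$\lesssim q_1^{n-j}K'^{\,n-1}N^{-d}\sum_{h\ge1}(q_1K/h)^2,$$
which proves (i).

In (ii), condition on the first row. Then $\eta$ is one of $O(KK'^{\,n-2})$ integer points of a fixed tube. We may assume $q_1K\ge N$, so there are $O(q_1K/N)$ choices of $k_1$. Apply the argument above to the nonzero vector $(k_2,\dots,k_d)$ and the remaining rows. Each column must now satisfy one equation. For given $\eta$ and $k_1$, the expected number is
$$\lesssim\sum_h\ \sum_{Z\le q_1K/h\text{ dyadic}}(Z/N)^nZ^{1-n}\lesssim q_1KN^{-n}.$$
Multiplying the three bounds proves (ii).
\end{proof}

For squarefree $q$, let $\varpi(q)$ be the proportion of matrices $M$ modulo $q$ with $q\mid a(M)$. Then $\varpi$ is multiplicative, $\varpi(p)=1-\prod_{i=2}^d(1-p^{-i})$, and $\varpi(q)\ll q^{-2+\eps}$.

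\begin{Thm}\label{modq}
For squarefree $q\le N^\vartheta$,
$$\Big|\frac1P\sum_{M:\ q\mid a(M)}G(D^{-1}M)-\varpi(q)\int G\,\Big|\lesssim\frac1{qN^\vartheta}.$$
\end{Thm}
\begin{proof}
Apply Proposition \ref{approx} with $\delta=q/N^\vartheta$. Since $\varpi(q)\delta\lesssim1/(qN^\vartheta)$, it suffices to prove the estimate for an atom $\Phi$, in the basis attached to it.

Let $\pi_j(u_1,\dots,u_j)$ be the proportion of the remaining columns modulo $q$ for which $q\mid a(M)$. Put
$$S_j=(\det D)^{-j}\sum_{u_1,\dots,u_j}\pi_j(u_1,\dots,u_j)\int\Phi(D^{-1}u_1,\dots,D^{-1}u_j,Y)\,dY,$$
where $Y$ runs over the last $n-j$ columns. We must estimate $S_n-S_0$. In $S_0,\dots,S_{n-1}$ we may replace $\Phi$ by $\widetilde\Phi$.

Fix $u_1,\dots,u_{j-1}$ and a prime $p\mid q$. If these vectors are dependent modulo $p$, the $p$-factor of $\pi_j$ is $1$. Otherwise it is a convex combination of $1$ and the indicator of the event that $u_j$ lies in their span modulo $p$. So, as a function of $u_j$, $\pi_j$ is a convex combination of indicator functions of lattices
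$$\Z u_1+\dots+\Z u_{j-1}+q_1\Z^d\qquad(q_1\mid q)$$
of index $q_1^{d-j+1}$, and its mean is $\pi_{j-1}$. Poisson summation in $u_j$ gives
$$|S_j-S_{j-1}|\ll\sum_{q_1\mid q}q_1^{-(d-j+1)}\,\E\sum_{k\in\mathcal F_{q_1}}|\widehat\Phi(k)|,$$
with $\widetilde\Phi$ in place of $\Phi$ when $j<n$.

We have $q_1\Xi\ll q/\delta\le N^2$, so Lemma \ref{count} applies to the dyadic ranges that occur in Lemma \ref{fourier}. The frequencies obeying \eqref{B} contribute $\lesssim\Xi H^{n-2}N^{-d}$. Those obeying \eqref{C} contribute $\lesssim(\Lambda/\sigma)(1+H^{n-3})N^{-d}$. Both quantities are
$$\ll\delta^{-1}(1+H^{n-3})N^{-d}.$$
If $n\ge3$, then $H\le\delta^{-1/2}\le N$, and this is $\ll\delta^{-1}N^{-4}=N^{-2}/q$. If $n=2$, it is $\ll\delta^{-1}N^{-3}=N^{-3/2}/q$.
\end{proof}

\head{Proof of Theorem \ref{main}:}

\textbf{Step (i)} Primitivity. Consider the matrices $M$ with $G(D^{-1}M)\ne0$ and $\gcd a(M)=m$. There are $O(P/m^d)$ possible vectors $a$. The columns of $M$ span one of $O(m^{n-1+\eps})$ sublattices of index $m$ in $a^\perp\cap\Z^d$. Each sublattice has $O(1)$ bases with $\omega(A)\neq0$. So there are $\lesssim P/m^2$ such matrices, and the moduli $q>N^\vartheta$ contribute $\lesssim PN^{-\vartheta}$ to the M\"obius inversion. Summing Theorem \ref{modq} over the other moduli gives
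\begin{equation}\label{prim}
\Big|\sum_{\gcd a(M)=1}G(D^{-1}M)-\frac P{\zeta(2)\cdots\zeta(d)}\int G\,\Big|\lesssim PN^{-\vartheta}.
\end{equation}
This is trivially true also when $N<1$.

\textbf{Step (ii)} Semialgebraic domains. Let $\cD$ be semialgebraic. Divide the part $a\ge(1,\dots,1)$ of $T\cD$ among $\lesssim1$ dyadic boxes $\prod[B_i,2B_i)$. The rest of $T\cD$ has volume $O(T^{d-1})$, and only $O(T^{d-1})$ integer points have a coordinate equal to $1$. Rescaling the coordinates does not affect complexity. So, by Section 2, the count in each box is a combination of $O(1)$ sums of the form \eqref{prim}. Since $\vartheta\le n$,
$$PN^{-\vartheta}=P^{1-\vartheta/n}\max_iB_i^\vartheta\le T^{d-\vartheta/n}=T^{d-\kappa_d}.$$
The main terms add up to a constant times $T^d\vol(\cD)\bar\mu_0(E_R)$, and Marklof's theorem identifies the constant as $1/\zeta(d)$.

\textbf{Step (iii)} Thin boundary. Cut each cube parametrizing $\partial\cD$ into $O(T^\eps)$ equal subcubes. On each of them, approximate the parametrization to within $1/T$ by a Taylor polynomial of degree $O(1/\eps)$. The closed $1/T$-neighbourhoods of the polynomial patches are semialgebraic and cover $\partial\cD$. Their union has volume $O(1/T)$ and contains $O(T^{d-1})$ points of $T^{-1}\Z^d$.

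A cylindrical decomposition adapted to these sets has $T^{O_d(\eps)}$ connected cells, each of bounded complexity \cite[Chapter 11]{BPR}. A cell outside the neighbourhoods lies either inside or outside $\cD$. Apply Step (ii) to the cells inside $\cD$, and rename $\eps$. \hfill$\Box$

\section{\bf Secondary Terms and Sharpness of the Exponent}

Let $N=T^{1/n}$, and let $w\ge0$ be a $C^\infty$ function supported in $[\frac14,\frac34]^d$. For a bounded function $\phi$ vanishing beyond $R_0$, put
$$\cE(T,w,\phi)=\frac1{T^d}\sum_{a\text{ primitive}}w(a/T)\,\phi\Big(\frac{f(a)}{g(a)}\Big)-\frac1{\zeta(d)}\int w\int\phi(Q_0)\,d\bar\mu_0.$$
From now on $G=w(a)\omega(A)\phi(Q(A))$.

The vector $a(M)$ is primitive exactly when the rows of $M$ generate $\Z^n$. We sieve with the M\"obius function $\mu(\Gamma)$ of sublattices $\Gamma\subset\Z^n$ of finite index $[\Gamma]$; see \cite{Ha}. It vanishes unless $\Z^n/\Gamma$ has squarefree exponent. In that case $\Gamma$ is given by subspaces $V_p\subset\mathbb F_p^n$ of codimensions $k_p$, and $\mu(\Gamma)=\prod_p(-1)^{k_p}p^{k_p(k_p-1)/2}$. We obtain
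\begin{equation}\label{sieve}
\cE(T,w,\phi)=\sum_\Gamma\frac{\mu(\Gamma)}{[\Gamma]^d}\cR_\Gamma,\qquad\cR_\Gamma=\frac{[\Gamma]^d}{N^{dn}}\sum_{M\in\Gamma^d}G(M/N)-\int G.
\end{equation}
Let $\lambda_\Gamma$ be the last successive minimum of $\Gamma$. If $\lambda_\Gamma\ge CN$ with $C$ large, the sum over $M$ is empty.

\begin{Lem}\label{weights}
We have $\sum_{\lambda_\Gamma\ge Y}|\mu(\Gamma)|[\Gamma]^{-d}\ll Y^{-n+\eps}$.
\end{Lem}
\begin{proof}
At a prime $p$, the subspaces of codimension $k$ have total weight $O(p^{-2k})$, and the subspaces of a given hyperplane have total weight $O(p^{-d})$. By the first fact, the lattices of index greater than $Y^n$ contribute $\ll Y^{-n+\eps}$. For the others, the dual lattice $\Gamma^*$ contains a nonzero vector $\nu/m$, in lowest terms, with $|\nu|\ll m/Y$ and $m\le Y^n$. Then $V_p\subset\nu^\perp$ for all $p\mid m$. So these lattices contribute $\ll\sum_{m\le Y^n}(m/Y)^nm^{-d+\eps}$, which suffices.
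\end{proof}

\head{The Case $d\ge4$} A \emph{wall} is a set $\{A\in\cA:\rho_i\cdot z=0\}$ with $z\in\Z^n$ primitive. A point of the wall is \emph{generic} if every rational linear form in $A$ that vanishes there is a multiple of $\rho_i\cdot z$. Almost every point of a wall is generic.

\begin{Lem}\label{kink}
Near a generic point of a wall, $Q=\ell+t\max(0,\rho_i\cdot z)$ with $\ell$ linear and $t\le0$. There is a wall with a generic point at which $t<0$.
\end{Lem}
\begin{proof}
Near a generic point $A_0$, fixed tuples $\bz^+$ and $\bz^-$ are extremal on the sides $\rho_i\cdot z>0$ and $\rho_i\cdot z<0$. By continuity, $\ell_{\bz^+}-\ell_{\bz^-}=t\,\rho_i\cdot z$ for some $t$. After translating $\bz^-$, this means that $z_i^+=z_i^-+tz$ and $z_k^+=z_k^-$ for $k\ne i$.

Suppose $t>0$. On the positive side, $\rho_i\cdot z_i^-<\rho_i\cdot z_i^+$. For $k\ne i$, the inequality $\rho_k\cdot z_i^-<\rho_k\cdot z_k^+$ holds on the negative side. By genericity it holds at $A_0$, hence on both sides. So $Az_i^-$ lies inside the simplex defined by $\bz^+$, a contradiction.

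Off the walls, the minima in the proof of Lemma \ref{maxmin} are locally linear, so $Q$ is locally a maximum of linear forms. For almost every $A$, the line $s\mapsto A(I+sE_{kl})$, where $E_{kl}$ is an off-diagonal matrix unit, crosses walls only at generic points. If $t$ were always zero, $Q$ would be convex on these lines. It is also periodic on them, so it would be constant on them. By continuity $Q$ would be constant on $\SL_n(\R)$, which is false.
\end{proof}

\begin{Prop}\label{high}
Let $d\ge4$. There are an interval $I$ and a constant $c>0$ with the following property. If $\phi$ is $C^\infty$ and non-increasing, equal to $1$ to the left of $I$ and to $0$ to the right of $I$, then $T^{2/n}\cE(T,w,\phi)$ converges to a limit which is at most $-c\int w$.
\end{Prop}
\begin{proof}
Choose $R_0$ larger than the value of $Q$ at a point where $t<0$. The function $G$ is Lipschitz, and $\nabla G$ satisfies \eqref{osc}. Compare each value of $G$ with its mean over the surrounding Voronoi cell of $(\Gamma/N)^d$. The cell is centrally symmetric, so this gives $\cR_\Gamma\ll(\lambda_\Gamma/N)^2$. The bound is trivial when $\lambda_\Gamma\ge CN$. As $n\ge3$, Lemma \ref{weights} allows us to multiply \eqref{sieve} by $N^2$ and pass to the limit term by term.

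Fix $\Gamma$. Replacing $G$ by $G*\mo_{s/N}$, where $0<s<1$, changes $\cR_\Gamma$ by $O_\Gamma(s/N^2)$, again by \eqref{osc}. Poisson summation in all the entries gives
$$N^2\cR_\Gamma=-\sum_{0\ne K\in(\Gamma^*)^d}\frac{\widehat{\mathcal L}(NK)}{4\pi^2|K|^2}\,\widehat{\mo_1}(sK)+O_\Gamma(s),$$
where $\mathcal L$ is the distributional Laplacian of $G$.

The measure $\mathcal L$ is the sum of a bounded function and a bounded density on finitely many hypersurfaces $\ell_\bz=\ell_{\bz'}$. By the Riemann--Lebesgue lemma, $\widehat{\mathcal L}(NK)$ tends to zero unless one of these hypersurfaces contains a hyperplane normal to $K$. Their equations are homogeneous in each row, so such a hyperplane has the form $r_i\cdot z=0$, with $z\in\Z^n$ primitive. Then $\widehat{\mathcal L}(NK)$ tends to the mass $J_{i,z}$ of $\mathcal L$ on that hyperplane. This mass is the integral of $w\,\omega\,\phi'(Q)$ times the jump of the normal derivative of $Q$. By Lemma \ref{kink}, $J_{i,z}\ge0$.

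Define $m_\Gamma(z)\ge1$ by $\Gamma\cdot z=m_\Gamma(z)\Z$. The frequencies normal to $r_i\cdot z=0$ have $i$-th row in $m_\Gamma(z)^{-1}\Z z$ and all other rows zero. Letting $N\to\infty$ and then $s\to0$, we get
$$\lim N^2\cR_\Gamma=-\frac1{12}\sum_{i,\pm z}\frac{m_\Gamma(z)^2}{|z|^2}J_{i,z},$$
a finite sum. Now $m_\Gamma(z)$ is the product of the primes with $V_p\subset z^\perp$. By the $q$-binomial theorem, the Euler factor of $\sum_\Gamma\mu(\Gamma)[\Gamma]^{-d}m_\Gamma(z)^2$ is
$$\prod_{j=2}^d(1-p^{-j})-(p^2-1)p^{-d}\prod_{j=2}^n(1-p^{-j})=(1-p^{2-d})\prod_{j=2}^n(1-p^{-j}).$$
Therefore
$$\lim_{T\to\infty}T^{2/n}\cE(T,w,\phi)=-\frac1{12\,\zeta(2)\cdots\zeta(n)\,\zeta(d-2)}\sum_{i,\pm z}\frac{J_{i,z}}{|z|^2}.$$

By Lemma \ref{kink} and translation by $\SL_n(\Z)$, some open piece of a wall has $t<0$ and $\omega>0$. The linear form $\ell=Q$ is not constant on this piece. Otherwise the determinant, restricted to the hyperplane $\rho_i\cdot z=0$, would be a multiple of $\ell^n$, whereas it has degree at most one in each of a suitable set of coordinates. So $Q$ is a submersion on a smaller piece, and the image of the surface measure has density bounded below on an interval $I$. For $\phi$ as in the statement, the corresponding $J_{i,z}$ is $\gg\int w$.
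\end{proof}

\head{The Case $d=3$} Here the coefficient just found would vanish, because $\zeta$ has a pole at $d-2=1$. A larger term appears at $R=2$, where the level set of $Q$ is tangent to the walls.

\begin{Prop}\label{three}
Let $d=3$ and $\phi=\one_{(-\infty,2]}$. For an absolute constant $c>0$,
$$\cE(T,w,\phi)=-c\,T^{-3/4}\int w(a)\sum_{i=1}^3\Big(\frac{a_i}{g(a)}\Big)^{3/2}da+O(T^{-1+\eps}).$$
\end{Prop}
\begin{proof}
\textbf{Step (i)} Discrepancy of one row. Let $\lambda=\lambda_\Gamma/N\ll1$. Let $\Delta$ be the counting measure of $\Gamma/N$, multiplied by the covolume, minus Lebesgue measure on $\R^2$. Let $b\ge0$ be smooth and compactly supported in an open half-plane, whose points we write, after a rotation, as $\rho(t,1)$ with $\rho>0$. Let $\Delta_b$ be the image of $b\Delta$ under the map to $t$. We claim that
\begin{equation}\label{var}
\sum_I|\Delta_b(I)|^2\lesssim\lambda^2\qquad\text{for every family of disjoint intervals }I.
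\end{equation}

Let $h$ be bounded and $1$-Lipschitz. The Fourier transform of $b\,h(t)$ is $O(|k|^{-2})$. Indeed, one integration by parts gains a factor $1/|k|$, and integration in $\rho$ gains $\int\la{k_1t+k_2}^{-2}dt\ll1/|k|$. The nonzero vectors of $N\Gamma^*$ have length $\gg1/\lambda$. Smoothing at scale $\lambda^2$ and Poisson summation therefore give $\int h\,d\Delta_b\lesssim\lambda^2$. By duality, the function $B(t)=\Delta_b((-\infty,t])$ has $L^1$ norm $\lesssim\lambda^2$ on bounded intervals. Also $|B(\infty)|\lesssim\lambda^2$.

The function $B$ decreases at a bounded rate. For $\tau>4|B(\infty)|$, the function $\operatorname{sgn}(B)(|B|-\tau/4)_+$ vanishes at both ends. Its total variation is twice its negative variation, so it is $\ll\operatorname{meas}\{|B|>\tau/4\}\lesssim\lambda^2/\tau$. Hence $\lesssim\lambda^2/\tau^2$ of the intervals have $|\Delta_b(I)|\ge\tau$. As $\Delta_b$ has total variation $O(1)$, summing over dyadic $\tau$ proves \eqref{var}.

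\textbf{Step (ii)} Two rows. We next show that $(\Delta_{b_1}\otimes\Delta_{b_2})(S)\lesssim\lambda^2$ for every semialgebraic $S\subset\R^2$. The argument is that of Young \cite{Y} for integrals of functions of bounded quadratic variation.

Apart from $O(1)$ rectangles, it suffices to treat the region under a strictly monotone arc. Bisect the arc repeatedly. This writes the region as a union of $O(\log T)$ generations of rectangles $I_1\times I_2$, and a remainder covered by one more generation, with sides at most $\lambda^2$. Within a generation the intervals $I_1$ have bounded overlap, and so do the intervals $I_2$. By Cauchy--Schwarz and \eqref{var}, each generation contributes $\lesssim\lambda^2$. So does the remainder, since the total variation of $\Delta_b$ on $I$ is $\ll|\Delta_b(I)|+|I|$.

The condition $Q\le2$ depends only on the directions of the three rows. By a partition of unity and Fourier series, $w\omega$ is a rapidly convergent combination of products $b_1(r_1)b_2(r_2)b_3(r_3)$. Expand the counting measure of $(\Gamma/N)^3$ in powers of $\Delta$. We find
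$$\cR_\Gamma=\sum_{i=1}^3\int F_i\,d\Delta+O(T^\eps\lambda^2),$$
where $F_i(r_i)$ is the integral of $G$ over the other two rows. By Lemma \ref{weights}, the errors contribute $\lesssim N^{-2}$ to \eqref{sieve}.

The lattices with $\lambda_\Gamma\ge CN$ contribute $\lesssim N^{-2}$ to \eqref{sieve}. They also contribute $\lesssim N^{-2}$ to the sum of the terms $\int F_i\,d\Delta$. Indeed, if such a $\Gamma$ contains a vector $r$ with $|r|\asymp N$, then $[\Gamma]\gg N^2/\gcd(r)$. Moreover $\sum_{\Gamma\ni r,\,[\Gamma]>Z}|\mu(\Gamma)|[\Gamma]^{-2}\lesssim1/Z$, by Rankin's trick.

Computing Euler factors gives $\sum_{\Gamma\ni r}\mu(\Gamma)[\Gamma]^{-2}=\zeta(2)^{-1}\sum_{m\mid r}\mu(m)/m$. Hence, up to $O(T^{-1+\eps})$, the quantity $\cE(T,w,\phi)$ equals
\begin{equation}\label{onerow}
\frac1{\zeta(2)}\sum_{i=1}^3\sum_{m\ge1}\frac{\mu(m)}{m^3}\Big(\frac{m^2}{N^2}\sum_{r\in\Z^2}F_i\Big(\frac{mr}N\Big)-\int F_i\Big).
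\end{equation}

\textbf{Step (iii)} The function $F_1$. The measures in \eqref{onerow} are $\SL_2(\Z)$-invariant, so we may replace $\omega$ by a fundamental domain. We use the classical one of Johnson and Herzog \cite{J,He}, which passes from integer triples to real lattices by continuity. Every lattice $A\Z^2$ is generated by three vectors
$$(c_1,-y_2,-x_3),\quad(-x_1,c_2,-y_3),\quad(-y_1,-x_2,c_3),\qquad x_i,y_i\ge0,\quad c_i=x_i+y_i.$$
This representation is unique when all $x_i,y_i$ are positive, and $Q=c_1+\max(x_2,y_3)$.

Take the last two vectors as a basis, so that $\rho_1=-(x_1,y_1)$. Each vector has coordinate sum zero, whence $x_1-y_2=x_2-y_3=x_3-y_1$. Call this number $uC$, where $C=c_1$, and put $t=y_1/C$. Haar measure is $dx_1\,dy_1\,du$. Suppose $u\ge0$. Unimodularity gives $y_3=1/C-C(1-t)(t+u)$, and so
$$Q=\frac1C+C\big(1-t(1-t)+tu\big).$$
The range of $u$ ends where $y_2=0$ or $y_3=0$. There $Q$ equals $C+1/C$ or $x_1+1/x_1$, so $Q\ge2$.

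The case $u\le0$ is symmetric, with $t$ and $1-t$ exchanged. Put $s=t(1-t)$. For $s>0$, the set of all $u$ with $Q\le2$ therefore has length
$$\big(s-(1-1/C)^2\big)_+\big/s.$$
For $s=0$ we have $Q=C+1/C$, and the contribution is zero.

For $r_1=-(x,y)$ we have $s=xy/(x+y)^2$ and $C=(x+y)a_1/g$. The measure $dr_2\,dr_3$ is a constant times $(a_1/g)^2da\,du$. Let $V$ be the density of the image of $w(a)(a_1/g)^2da$ under $a\mapsto a_1/g$. It is smooth and compactly supported in $(0,\infty)$. Substituting $1-1/C=\xi\sqrt s$, we see that $F_1$ is replaced by a positive constant times
$$\frac{\sqrt s}{x+y}\int_{-1}^1V\Big(\frac C{x+y}\Big)C^2(1-\xi^2)\,d\xi=\sqrt{xy}\ \Psi(x,y),\qquad x,y\ge0.$$
The integral is even in $\sqrt s$. So $\Psi$ is smooth on the closed quadrant, with compact support away from the origin. It is symmetric, and
$$\int_0^\infty\sqrt x\,\Psi(x,0)\,dx=\frac43\int_0^\infty x^{-3/2}V(1/x)\,dx=\frac43\int w(a)(a_1/g)^{3/2}da.$$

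\textbf{Step (iv)} Summation. For smooth $\Psi_0$ of compact support and $0<h\le1$, the Euler--Maclaurin formula \cite{N} states that
$$h\sum_{l\ge1}\sqrt{hl}\,\Psi_0(hl)=\int_0^\infty\sqrt y\,\Psi_0(y)\,dy+\zeta(-\tfrac12)h^{3/2}\Psi_0(0)+O(h^{5/2}).$$
Apply it in both variables, with $h=m/N$. The bracket in \eqref{onerow} becomes a positive constant times
$$2\zeta(-\tfrac12)h^{3/2}\int_0^\infty\sqrt x\,\Psi(x,0)\,dx+O\big(\min(h^{5/2},h^{3/2})\big),$$
and this is trivially valid for $h>1$ as well. Summing over $m$ produces the factor $N^{-3/2}/\zeta(3/2)$ and an error $O(N^{-2})$. The other two rows are handled in the same way. Since $\zeta(-\frac12)<0$, the proposition follows.
\end{proof}

\head{Proof of Theorem \ref{sharp}:} Let $\cD_t$ be the ball of radius $t\in[\frac18,\frac14]$ about $(\frac12,\dots,\frac12)$. For $d\ge4$ let $I$ be as in Proposition \ref{high}, and for $d=3$ let $I=\{2\}$. Suppose that $T^{\kappa_d}\cE(T,\cD_t,R)\to0$ for all $t$ and all $R\in I$, and let $\eps'>0$.

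By Baire's theorem there are $T_0$ and a rectangle of pairs $(t,R)$ (an interval, if $d=3$) on a dense subset of which
$$|T^{\kappa_d}\cE(T,\cD_t,R)|\le\eps'\qquad\text{for all }T\ge T_0.$$
The counting function is monotone in $t$ and $R$, and the main term is continuous. So the inequality holds throughout the interior of the rectangle. Average it against a product of $C^\infty$ probability densities supported there. We obtain $|T^{\kappa_d}\cE(T,w,\phi)|\le\eps'$ for $T\ge T_0$, where $\int w\ge\vol(\cD_{1/8})$ and $\phi$ is as in Proposition \ref{high} or Proposition \ref{three}. For small $\eps'$ this contradicts these propositions. \hfill$\Box$

\end{document}
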